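\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\rO}{r_\Omega}
\newcommand{\rM}{r_M}
\newcommand{\mM}{\mu_M}
\newcommand{\intO}{\int_\Omega}
\newcommand{\intM}{\int_M}
\newcommand{\D}{\mathcal D}
\newcommand{\Mass}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ff}{\mathsf f}
\newcommand{\fg}{\mathsf g}
\newcommand{\fh}{\mathsf h}

\title[Critical exponents for volume-surface systems]{Volume-surface systems with intermediate sums: Critical growth exponents for global existence and boundedness}
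\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast the intermediate sums of a mass controlled volume-surface reaction-diffusion system may grow before solutions can blow up. The critical rates are expressed through the anomalous exponent of Barenblatt's elasto-plastic filtration equation, which depends only on the dimension and on the ratio of the extreme diffusion coefficients. Below these rates solutions are global, and they are bounded uniformly in time if the total mass is. Above each of them we construct mass dissipating systems which blow up in finite time. In particular, when the volume and surface masses are controlled separately, growth of order $2$ in the volume, $3/2$ in the flux and $2$ on the surface is admissible in every dimension. When only their sum is controlled, the orders are $5/3$, $4/3$ and $2$. None of these six numbers can be increased.
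\end{abstract}

\maketitle
\noindent{\small\textbf{Classification AMS 2010:} 35A01, 35B44, 35K57, 35K58.}

\noindent{\small\textbf{Keywords:} Volume-surface systems; Intermediate sum condition; Global existence; Blow-up; Morrey estimates; Anomalous exponent.}

\section{Introduction and main results}

Many models in cell biology, ecology and catalysis couple species which diffuse in a domain with species which diffuse on its boundary. The total mass in such a model is usually under control. This does not exclude singularities, because species with different diffusion rates can cooperate to concentrate their mass at a point. In this paper we compute the fastest possible rate of concentration, and we deduce from it the critical growth rates of the nonlinearities.

\subsection{Problem setting and state of the art}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain whose boundary $M$ is of class $C^{2+\gamma}$ for some $\gamma>0$, with outward unit normal $\nu$. The unknowns $u=(u_1,\dots,u_{m_1})$ and $v=(v_1,\dots,v_{m_2})$ solve
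\begin{equation}\label{System}
\left\{
\begin{aligned}
\pa_tu_i&=d_i\Delta u_i+F_i(u)&&\text{in }\Omega\times(0,T),\\
d_i\pa_\nu u_i&=G_i(u,v)&&\text{on }M\times(0,T),\\
\pa_tv_j&=\delta_j\Delta_Mv_j+H_j(u,v)&&\text{on }M\times(0,T),\\
u(\cdot,0)&=u_0,\quad v(\cdot,0)=v_0,
\end{aligned}\right.
\end{equation}
with constants $d_i,\delta_j>0$. We write $|u|=\sum_iu_i$ and $|v|=\sum_jv_j$. The following assumptions refer to $u\in\R_+^{m_1}$ and $v\in\R^{m_2}_+$.

\begin{itemize}
\item[(A1)] (Local Lipschitz continuity) All $F_i$, $G_i$, $H_j$ are locally Lipschitz.
\item[(A2)] (Quasi-positivity) $F_i,G_i\ge0$ if $u_i=0$, and $H_j\ge0$ if $v_j=0$.
\item[(A3)] (Separate mass control) For some $\alpha_i,\beta_j>0$, $L\in\R$ and $K\ge0$,
\[
\sum_i\alpha_iF_i\le L|u|+K,\qquad \max\Big\{\sum_i\alpha_iG_i,\ \sum_j\beta_jH_j\Big\}\le L(|u|+|v|)+K.
\]
\item[(A3$'$)] (Joint mass control) For some $\alpha_i,\beta_j>0$, $L\in\R$ and $K\ge0$,
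\[
\sum_i\alpha_iF_i\le L|u|+K,\qquad \sum_i\alpha_iG_i+\sum_j\beta_jH_j\le L(|u|+|v|)+K.
\]
\item[(A4)] (Intermediate sum condition) There are $K_1\ge0$, exponents $\rO,\rM,\mM\ge1$, and a lower triangular matrix $A=(a_{kl})$ of size $m_1+m_2$, with non-negative entries and positive diagonal, such that componentwise
\[
A\begin{bmatrix}F\\ \vec0_{m_2}\end{bmatrix}\le K_1(|u|^{\rO}+1)\vec1_{m_1+m_2},\qquad
A\begin{bmatrix}G\\ H\end{bmatrix}\le K_1\begin{bmatrix}(|u|^{\rM}+|v|^{\rM}+1)\vec1_{m_1}\\ (|u|^{\mM}+|v|^{\mM}+1)\vec1_{m_2}\end{bmatrix}.
\]
\item[(A5)] (Polynomial bound) $F_i\le K_2(|u|^r+1)$ and $G_i,H_j\le K_2(|u|^r+|v|^r+1)$ for some $K_2>0$ and some arbitrary $r\ge1$.
\end{itemize}
Condition (A3) implies (A3$'$), with new constants of the same signs. After rescaling the unknowns we may, and do, take $\alpha_i=\beta_j=1$.

\medskip
Local well-posedness of \eqref{System} is due to Sharma and Morgan \cite{SM16}. Morgan and Tang \cite{MT23} proved global existence and boundedness under (A3$'$) for
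\begin{equation}\label{old}
\rO<1+\frac2n,\qquad \rM<1+\frac1n,\qquad \mM\le1+\frac4{n+1},
\end{equation}
and for larger $\mM$ if the $\delta_j$ are close to each other. Related results for sorption models are in \cite{AB24}, and renormalised solutions for interface problems are studied in \cite{HT26}. The work closest to ours is that of Yang and Tang \cite{YT24}. For $n\ge4$, and under the stronger condition (A3), they replaced the last bound in \eqref{old} by $\mM<2$. The bounds on $\rO$ and $\rM$ remained those of \eqref{old}, which tend to $1$ as $n\to\infty$.

More is known for systems in a domain with homogeneous Neumann conditions; see the survey \cite{Pie10}. If \emph{all} nonlinearities are at most quadratic, solutions are global in every dimension \cite{Kan90,Sou18,CGV19,FMT20}. Pierre and Schmitt \cite{PS00,PS23} showed that mass dissipating systems can blow up, and that any super-quadratic growth allows this in sufficiently high dimension. Quadratic \emph{intermediate sums} were treated for $n\le4$ by Bouton, Desvillettes and Dietert \cite{BDD25}. In one dimension, Yang, Kostianko, Sun, Tang and Zelik \cite{YKSTZ} reached cubic intermediate sums by means of a Morrey estimate, which they expected to hold in all dimensions. We are not aware of a work which identifies the critical exponent for a given dimension and given diffusion coefficients, even in this classical setting.

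\subsection{Main results and key ideas}
For an integer $m\ge1$, $\sigma\in(0,1]$ and $k\ge0$, let $y_k$ be the maximal $C^1$ solution of
\begin{equation}\label{Riccati}
sy'=R_k(s,y):=y\Big(y+1-\frac m2\Big)+s\max\Big\{k-y,\frac{k-y}\sigma\Big\}\quad(s\ge0),\qquad y(0)=0.
\end{equation}
We define
\[
k_*=\sup\{k\ge0:\ y_k\text{ is global and bounded}\},\qquad \lambda_m(\sigma)=m-2k_*.
\]
With $y=-sf'/f$, equation \eqref{Riccati} describes the solutions $\tau^{-k}f(|x|^2/4\tau)$ of Barenblatt's equation $\pa_\tau\psi=\max\{\Delta\psi,\sigma\Delta\psi\}$ in $\R^m$, and $k_*$ is the anomalous exponent studied in \cite{BS69,KPV91}. We prove all that we need about it in Lemma \ref{Lem:lambda}. Namely, $\lambda_m(\sigma)$ is non-decreasing in $m$ and non-increasing in $\sigma$, and
\begin{gather}
0\le\lambda_m(\sigma)\le m(1-\sigma),\qquad \lambda_m(\sigma)<2,\label{lam1}\\
\lambda_m(\sigma)>0\quad\text{and}\quad\big(m-\lambda_m(\sigma)\big)\big(2-\lambda_m(\sigma)\big)\le\frac{4\pi^2}{(\log\sigma)^2}\qquad\text{if }\sigma<1.\label{lam2}
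\end{gather}
Put
\[
\sigma_\Omega=\frac{\min d_i}{\max d_i},\qquad \sigma_M=\frac{\min\delta_j}{\max\delta_j},\qquad \sigma_0=\frac{\min_{i,j}\{d_i,\delta_j\}}{\max_{i,j}\{d_i,\delta_j\}},
\]
and let $\Mass(t)=\intO|u(t)|+\intM|v(t)|$ be the total mass. We read $1/0$ as $\infty$.

\begin{theorem}\label{Thm:global}
Let $n\ge2$. Assume {\rm(A1), (A2), (A4), (A5)} and one of the following.
\begin{itemize}
\item[(I)] {\rm(A3)} holds. In this case set $b_*=\lambda_{n-1}(\sigma_M)$ and $a_*=\max\{\lambda_n(\sigma_\Omega),b_*/2\}$.
\item[(II)] {\rm(A3$'$)} holds. In this case set $b_*=\lambda_{n-1}(\sigma_0)$ and $a_*=1+b_*$.
\end{itemize}
Suppose that
\begin{equation}\label{Growth}
\rO<1+\frac2{a_*},\qquad \rM<1+\frac1{a_*},\qquad \mM<1+\frac2{b_*}.
\end{equation}
Let $(u_0,v_0)\in W^{2,p_0}(\Omega)^{m_1}\times W^{2,p_0}(M)^{m_2}$, $p_0>n$, be non-negative with $d_i\pa_\nu u_{i,0}=G_i(u_0,v_0)$ on $M$. Then \eqref{System} has a unique global classical solution. If $\sup_{t\ge0}\Mass(t)<\infty$, which is the case when $L<0$ or $L=K=0$, then
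\[
\sup_{t\ge0}\Big(\sum_i\|u_i(t)\|_{L^\infty(\Omega)}+\sum_j\|v_j(t)\|_{L^\infty(M)}\Big)<\infty .
\]
\end{theorem}

The next theorem shows that blow-up occurs beyond these bounds.

\begin{theorem}\label{Thm:blowup}
Let $n\ge2$, let $M$ be of class $C^\infty$, and let $0<d_-<d_+$ and $0<\delta_-<\delta_+$. Put $\lambda_\Omega=\lambda_n(d_-/d_+)$ and $\lambda_M=\lambda_{n-1}(\delta_-/\delta_+)$. Fix exponents as in one of the following rows.
\[
\begin{array}{llll}
{\rm(a)}&{\rm(A3)},&\rO>1+2/\lambda_\Omega,&\rM=\mM=1;\\
{\rm(b)}&{\rm(A3)},&\rM>1+1/\lambda_\Omega,&\rO=\mM=1;\\
{\rm(c)}&{\rm(A3)},&\mM>1+2/\lambda_M,&\rO=\rM=1;\\
{\rm(d)}&{\rm(A3')},&\rO>1+2/(1+\lambda_M),&\rM=\mM=1;\\
{\rm(e)}&{\rm(A3')},&\rM=\mM>1+1/(1+\lambda_M),&\rO=1.
\end{array}
\]
Then there is a system \eqref{System} with $d_i\in\{d_-,d_+\}$ and $\delta_j\in\{\delta_-,\delta_+\}$, satisfying {\rm(A1), (A2), (A4), (A5)} and the mass condition of that row with $L=K=0$, whose solution blows up in finite time for some smooth, positive, compatible initial data.
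\end{theorem}

By \eqref{lam1}, $\lambda_m(\sigma)<\min\{m,2\}$. By \eqref{lam2}, $\lambda_m(\sigma)\to\min\{m,2\}$ as $\sigma\to0$, and $\lambda_m(\sigma)\to2$ as $m\to\infty$ for fixed $\sigma<1$. The two theorems therefore give the following.

\begin{corollary}\label{Cor}
For every $n\ge2$ and all diffusion coefficients, the conclusions of Theorem \ref{Thm:global} hold if
\[
\rO\le2,\ \ \rM\le\tfrac32,\ \ \mM\le2\quad\text{under {\rm(A3)}},\qquad\quad
\rO\le\tfrac53,\ \ \rM\le\tfrac43,\ \ \mM\le2\quad\text{under {\rm(A3$'$)}}.
\]
For $n=2$ they hold for $\rO\le2$, $\rM\le\frac32$, $\mM\le3$ under either condition. In any fixed dimension $n\ge3$, none of the six displayed numbers can be increased.
\end{corollary}

\begin{remark}\hfill
\begin{itemize}
\item Case (I) improves all three exponents of \cite{YT24}, and case (II) improves all three exponents in \eqref{old} for every $n\ge2$. The result of \cite{MT23} for nearly equal $\delta_j$ puts no condition on the $d_i$, and is not contained in case (II).
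\item Consider the systems with $d_i\in[d_-,d_+]$ and $\delta_j\in[\delta_-,\delta_+]$, both intervals being non-degenerate. In this class all three bounds in \eqref{Growth} are sharp in case (I) whenever $\lambda_\Omega\ge\lambda_M/2$, for instance if $d_-/d_+\le\delta_-/\delta_+$. They are sharp in case (II) when the two intervals coincide. We do not claim sharpness in the remaining regimes, and we do not decide the cases of equality in \eqref{Growth}.
\item The choice $m_2=1$, $G=0$, $H=0$ gives the classical Neumann problem. For it we obtain global existence when $\rO<1+2/\lambda_n(\sigma_\Omega)$. This covers quadratic intermediate sums in all dimensions, as well as the explicit range $\rO<1+\frac2{n(1-\sigma_\Omega)}$.
\item A concrete example is the reversible reaction with linear sorption
\[
F_i=(-1)^i(u_1u_3-u_2u_4),\quad G_i=v_i-u_i,\quad H_i=(-1)^i(v_1v_3-v_2v_4)+u_i-v_i,
\]
$i=1,\dots,4$. Its solutions are global and uniformly bounded in every dimension.
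\end{itemize}
\end{remark}

The proofs proceed as follows. Let $N$ be the sup-norm of the solution on $[0,T]$.
\begin{itemize}
\item Step 1: We test the mass inequalities with a function which is a supersolution of the backward heat equations of \emph{all} species at once, that is, of Barenblatt's equation. This shows that the averages of $u$ and $v$ on balls of radius $\rho$ are $O(\rho^{-a})$ and $O(\rho^{-b})$, for $a>a_*$ and $b>b_*$. These are Morrey estimates of the kind found for $n=1$ in \cite{YKSTZ}.
\item Step 2: We bound the intermediate sums by powers of $N$. The $L^p$-energy functions of \cite{MT23} and Step 1 then give $\|u\|_{L^p}\le C_pN^{1-\eta}$, with $\eta>0$ independent of $p$.
\item Step 3: A duality argument in the spirit of \cite{Mor89,MT23,YT24}, here with a damping term and a thin boundary layer, gives the same bound for $v$.
\item Step 4: By (A5), $N\le C_pN^{1-\eta+C/p}$, which bounds $N$. Closing an estimate by a sublinear power of the sup-norm is an idea from \cite{Kan90,Sou18,FMT20}.
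\item Step 5: Beyond the critical rate the adjoint inequality has self-similar solutions. Following the strategy of \cite{PS00,PS23}, we prescribe the singular solution first and build the nonlinearities from it.
\end{itemize}

\medskip
\noindent{\bf Organization of the paper.} Section \ref{Sec:pre} contains linear estimates and the analysis of \eqref{Riccati}. Theorem \ref{Thm:global} is proved in Sections \ref{Sec:global} and \ref{Sec:uniform}, and Theorem \ref{Thm:blowup} in Section \ref{Sec:blowup}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $C$ and $c$ are positive constants which may change from line to line, and $f\simeq g$ means $cg\le f\le Cg$.
\item $\ell\in C^2(\overline\Omega)$ is positive in $\Omega$ and equals $\dist(\cdot,M)$ near $M$, so that $\pa_\nu\ell=-1$. If $M$ is $C^\infty$, we take $\ell\in C^\infty(\overline\Omega)$.
\item For functions of $q\ge0$ and $\tau\ge0$ we put $\varrho=(q+\tau)^{1/2}$ and $\D_m=4q\pa_q^2+2m\pa_q$. Thus $\D_m$ is the Laplacian of $\R^m$ in the variable $q=|x-x_0|^2$.
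\end{itemize}

\section{Preliminaries}\label{Sec:pre}

We use the local theory in the form recorded in \cite[Theorem 2.1]{YT24}.

\begin{theorem}[{\cite[Theorem 3.2]{SM16}}]\label{Thm:local}
Assume {\rm(A1), (A2)}, and let the initial data be as in Theorem \ref{Thm:global}. Then \eqref{System} has a unique non-negative classical solution on a maximal interval $[0,T_{\max})$. It is bounded on compact time intervals, continuous in time with values in $L^{p_0}$, and of class $C^{2,1}$ up to the boundary for $t>0$. If $T_{\max}<\infty$, it is unbounded on $[0,T_{\max})$.
\end{theorem}

We also use two standard linear estimates, for $1<p<\infty$. The first is maximal regularity on $M$ (see \cite{SM16,MT23}): if $\pa_t\psi+\delta_j\Delta_M\psi=-\theta$ on $M\times I$, where $I=(t_1,t_2)$ has length at most $2$, and $\psi(t_2)=0$, then
\begin{equation}\label{MR}
\|\psi\|_{W^{2,1}_p(M\times I)}\le C_p\|\theta\|_{L^p(M\times I)}.
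\end{equation}
The second holds for the Neumann heat semigroup on $\Omega$ with $m=n$, and for the heat semigroup on $M$ with $m=n-1$ (see \cite{Dav89}):
\begin{equation}\label{smoothing}
\|e^{t\Delta}w\|_{L^\infty}\le Ct^{-m/(2p)}\|w\|_{L^p}\qquad\text{for $t$ in a bounded interval}.
\end{equation}

\begin{lemma}\label{Lem:Poincare}
Let $0<\rho\le1$, $p\ge2$, and let $w,\psi\ge0$ be $C^1$ functions.
\begin{itemize}
\item[(i)] If $\int_{\Omega\cap B_\rho(x)}w\le\Lambda\rho^n$ for all $x\in\overline\Omega$, then
\[
\intO w^p+\rho\intM w^p\le C\rho^2\intO|\nabla w^{p/2}|^2+C_p\Lambda^p .
\]
\item[(ii)] If $\int_{M\cap B_\rho(x)}w\le\Lambda\rho^{n-1}$ for all $x\in M$, then
\[
\intM w\psi\le C\rho\|w\|_{L^\infty(M)}\intM|\nabla_M\psi|+C\Lambda\intM\psi .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Both $\Omega$ and $M$ can be covered, with bounded overlap, by subsets $B$ of diameter at most $\rho$ which are uniformly bi-Lipschitz images of a cube of side $\rho$. The mean of $w$ on each $B$ is at most $C_0\Lambda$.

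In (i), the function $(w^{p/2}-(2C_0\Lambda)^{p/2})_+$ vanishes on at least half of each $B$. Poincar\'e's inequality on $B$, summed over $B$, bounds $\intO w^p$. The boundary term then follows from the trace inequality $\rho\intM z^2\le C\rho^2\intO|\nabla z|^2+C\intO z^2$ with $z=w^{p/2}$.

In (ii), let $\psi_B$ be the mean of $\psi$ on $B$. We have $\int_Bw\psi\le\|w\|_\infty\int_B|\psi-\psi_B|+C_0\Lambda\int_B\psi$. Now apply the $L^1$ Poincar\'e inequality and sum.
\end{proof}

\begin{lemma}\label{Lem:geometry}
Let $x_0\in M$, and let $\Phi(q,\tau)>0$ satisfy $\varrho^2|\Phi_q|+\varrho^4|\Phi_{qq}|\le C\Phi$. With $q=|x-x_0|^2$ we have
\[
|\pa_\nu\Phi|+|\Delta_M\Phi-\D_{n-1}\Phi|\le C\Phi\quad\text{on }M .
\]
\end{lemma}

\begin{proof}
Since $M$ is compact and $C^2$, $|(x-x_0)\cdot\nu(x)|\le Cq$ on $M$. Hence $\pa_\nu q=O(q)$, $\Delta_Mq=2(n-1)+O(q)$ and $|\nabla_Mq|^2=4q+O(q^2)$. The claim follows from the chain rule.
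\end{proof}

We turn to \eqref{Riccati}. If $f>0$ and $y=-sf'/f$, then for every $\omega>0$
\begin{equation}\label{identity}
\omega\Big(sf''+\frac m2f'\Big)+sf'+kf=\frac{\omega f}s\Big[y\Big(y+1-\frac m2\Big)+\frac{s(k-y)}\omega-sy'\Big].
\end{equation}
Near $s=0$, a solution of \eqref{Riccati} is therefore given by Kummer's function $f={}_1F_1(k;\frac m2;-s/\sigma)$. It extends to a maximal solution $y_k$, which depends continuously on $k$.

A comparison principle holds. Let $\zeta$ be a $C^1$ supersolution minus a $C^1$ subsolution of \eqref{Riccati}, both vanishing at $0$. Then $s\zeta'\ge(1-\frac m2+s\,g(s))\zeta$ with $g$ locally bounded. So $s^{m/2-1}\zeta\exp(-\int_0^sg)$ is non-decreasing and tends to $0$ as $s\to0$, whence $\zeta\ge0$. It follows that $y_k$ is unique, non-negative, non-decreasing in $k$ and non-increasing in $\sigma$. In particular, $y_k$ is global and bounded for $k<k_*$, and unbounded for $k>k_*$. We write
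\[
f_k(s)=\exp\Big(-\int_0^s\frac{y_k(\xi)}\xi\,d\xi\Big).
\]
We shall also need the explicit function $\hat y_k(s)=s+\frac m2-k+m^2/s$. With $g=\hat y_k-s$, and bounding the maximum in $R_k$ from below by $k-y$, we find
\begin{equation}\label{hat}
R_k(s,\hat y_k)-s\hat y_k'\ge m^2+g\Big(g+1-\frac m2\Big)\ge\frac12\qquad\text{for all }s>0 .
\end{equation}

\begin{lemma}\label{Lem:dichotomy}
If $k>0$ and $y_k$ is global, then as $s\to\infty$ either
\[
(\alpha)\quad y_k=k+O(1/s)\ \text{ and }\ sy_k'=O(1),\qquad\text{or}\qquad(\beta)\quad y_k=s+\frac m2-k+o(1).
\]
In case $(\alpha)$, $f_k\simeq(1+s)^{-k}$ and $(1+s)|f_k'|+(1+s)^2|f_k''|\le Cf_k$.
\end{lemma}

\begin{proof}
The value $R_k(s,k)=k(k+1-\frac m2)$ does not depend on $s$, so $y_k-k$ vanishes at most once. For large $s$, $f_k$ therefore annihilates the left-hand side of \eqref{identity}, with $\omega=\sigma$ if $y_k<k$ and $\omega=1$ if $y_k>k$. This is Kummer's equation. It has a basis of solutions
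\[
s^{-k}\big(1+O(1/s)\big),\qquad e^{-s/\omega}s^{k-m/2}\big(1+O(1/s)\big),
\]
whose asymptotic expansions may be differentiated \cite[Chapter 7]{Olv74}. If the first one is present in $f_k$, then $y_k=k+O(1/s)$, and \eqref{Riccati} gives $sy_k'=O(1)$. Otherwise $y_k=s/\omega+\frac m2-k+o(1)$, which forces $\omega=1$. The last assertion follows from $sf_k'=-y_kf_k$ and $s^2f_k''=(y_k^2+y_k-sy_k')f_k$.
\end{proof}

\begin{lemma}\label{Lem:lambda}
The number $\lambda_m(\sigma)$ is non-increasing in $\sigma$, non-decreasing in $m$, and satisfies \eqref{lam1} and \eqref{lam2}.
\end{lemma}

\begin{proof}
Monotonicity in $\sigma$ follows from the comparison principle.

\emph{Proof of \eqref{lam1}.} For $k\ge m/2$, the function $y=s$ is a subsolution, so $k_*\le m/2$. For $k<\sigma m/2$ it is a supersolution. Then $y_k\le s$, which excludes $(\beta)$, and so $k_*\ge\sigma m/2$. This gives $0\le\lambda_m\le m(1-\sigma)$, and $\lambda_m<2$ if $m\le2$.

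Let $m\ge3$ and $k_0=\frac m2-1$. The constant $k_0$ solves the differential equation in \eqref{Riccati} for $k=k_0$, so $y_{k_0}<k_0$. Choose $s_1$ such that $R_k(s,k+1)<0$ for all $s\ge s_1$ and $k\in[k_0,k_0+1]$. For $k$ slightly larger than $k_0$, continuity gives $y_k(s_1)<k+1$, hence $y_k<k+1$ on $[s_1,\infty)$. Thus $k_*>k_0$, that is, $\lambda_m<2$.

\emph{Proof of \eqref{lam2}.} Let $\sigma<1$. The function $\zeta=y_{m/2}-s$ is positive near $0$, since $y_{m/2}'(0)=1/\sigma$. It satisfies $s\zeta'\ge\zeta(\zeta+s+1-\frac m2)$, so it stays positive and is unbounded. Hence $y_k>\hat y_k$ at some point for $k=m/2$, and by continuity also for slightly smaller $k$. By \eqref{hat} this inequality persists, so these $y_k$ are unbounded. Thus $k_*<m/2$.

Next let $\max\{0,\frac m2-1\}<k<k_*$, and put $\Gamma=k(k+1-\frac m2)>0$, $B=2k+1-\frac m2>0$ and $z=y_k-k$. For $\sigma B\le s\le B$,
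\[
sz'=z^2+\Gamma+\max\{(B-s)z,\,(B-s/\sigma)z\}\ge z^2+\Gamma .
\]
Integrating the derivative of $\arctan(z/\sqrt\Gamma)$ gives $\sqrt\Gamma\log(1/\sigma)\le\pi$. Now let $k\to k_*$.

\emph{Monotonicity in $m$.} Let $m\ge2$ and $\frac12<k<k_*(m)$. By \eqref{identity}, $\psi=\tau^{-k}f_k(|x|^2/4\tau)$ satisfies $\psi_\tau\ge\omega\Delta\psi$ in $\R^m$ for all $\omega\in[\sigma,1]$. By Lemma \ref{Lem:dichotomy} we may integrate in $x_m$. The result is a function $\tau^{1/2-k}\bar f(|x'|^2/4\tau)$ with the same property in $\R^{m-1}$, where $\bar f(s)=2\int_\R f_k(s+\xi^2)\,d\xi$. By \eqref{identity}, the bounded function $-s\bar f'/\bar f$ is a supersolution of \eqref{Riccati} with parameters $m-1$ and $k-\frac12$. Hence $k_*(m-1)\ge k_*(m)-\frac12$, which is also trivially true if $k_*(m)\le\frac12$.
\end{proof}

The next lemma provides the test functions.

\begin{lemma}\label{Lem:test}
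Let $0<d_-\le d_+$ and $\lambda_m(d_-/d_+)<a<m$. For every small $\eps>0$ there is a function $\Phi(q,\tau)$, defined for $q\ge0$ and $\tau>0$, such that
\begin{gather*}
\Phi\simeq(\tau/\varrho^2)^\eps\varrho^{a-m},\qquad \Phi_q\le0,\qquad \varrho^2|\Phi_q|+\varrho^4|\Phi_{qq}|\le C\Phi,\\
\Phi_\tau-d\,\D_m\Phi\ge\frac\eps\tau\Phi\qquad\text{for all }d\in[d_-,d_+].
\end{gather*}
\end{lemma}

\begin{proof}
Let $\sigma=d_-/d_+$ and $k=\frac{m-a}2+\eps<k_*$. Put $\Phi=\tau^{\eps-k}f_k(s)$ with $s=q/(4d_+\tau)$. The first line follows from Lemma \ref{Lem:dichotomy}. With $\omega=d/d_+\in[\sigma,1]$ we have
\[
\Phi_\tau-d\,\D_m\Phi=\frac\eps\tau\Phi-\tau^{\eps-k-1}\Big[\omega\Big(sf_k''+\frac m2f_k'\Big)+sf_k'+kf_k\Big],
\]
and the bracket is non-positive by \eqref{identity} and \eqref{Riccati}.
\end{proof}

\section{Global existence}\label{Sec:global}

In this section the assumptions of Theorem \ref{Thm:global} are in force. By \eqref{lam1} and \eqref{Growth} we can fix $a>a_*$ and $b>b_*$, with $a=b+1$ in case (II), such that
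\begin{gather}
b<\min\{2,n-1\},\qquad b/2\le a<\min\{n,b+2\},\label{ab1}\\
\rO<1+\frac2a\le1+\frac4b,\qquad \rM<1+\frac1a,\qquad\mM<1+\frac2b.\label{ab2}
\end{gather}
Note that \eqref{ab1} implies $a>b-1$.

\subsection{Non-concentration of mass}

\begin{lemma}\label{Lem:mass}
We have $\Mass(t)\le Ce^{Ct}$ on $[0,T_{\max})$.
\end{lemma}

\begin{proof}
Let $\phi=1+e^{-\Lambda\ell}$, so that $\phi=2$ and $\pa_\nu\phi=\Lambda$ on $M$. By (A3$'$),
\[
\frac d{dt}\Big(\intO|u|\phi+2\intM|v|\Big)\le C_\Lambda(\Mass+1)+(C-\Lambda\min d_i)\intM|u|,
\]
where $C$ does not depend on $\Lambda$. Take $\Lambda$ large and apply Gronwall's lemma.
\end{proof}

We now fix $T<T_{\max}$ and a number $\Mass_0$ with $\Mass\le\Mass_0$ on $[0,T]$. \emph{Until the end of Proposition \ref{Prop}, constants may depend on $\Mass_0$ and on the data, but not on $T$.}

\begin{lemma}\label{Lem:Morrey}
For all $t_0\in[0,T]$ and $\rho>0$,
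\[
\sup_{x_0\in\overline\Omega}\int_{\Omega\cap B_\rho(x_0)}|u(t_0)|\le C\rho^{n-a},\qquad
\sup_{x_0\in M}\int_{M\cap B_\rho(x_0)}|v(t_0)|\le C\rho^{n-1-b}.
\]
\end{lemma}

\begin{proof}
In case (I), let $\Phi^\Omega$ be given by Lemma \ref{Lem:test} for dimension $n$, exponent $a$ and the interval spanned by the $d_i$. Let $\Phi^M$ be given by it for dimension $n-1$, exponent $b$, the interval spanned by the $\delta_j$, and the same $\eps$. In case (II), let $\Phi^\Omega=\Phi^M$ be given by it for dimension $n-1$, exponent $b$ and the interval spanned by all $d_i$ and $\delta_j$.

Put $q=|x-x_0|^2$, $\tau=t_0-t+\rho^2$ and $\psi=\Phi^\Omega(q,\tau)$. Since $\D_n\Phi\le\D_{n-1}\Phi$ when $\Phi_q\le0$, in both cases
\begin{equation}\label{psi}
\psi_\tau-d_i\Delta\psi\ge\frac\eps\tau\psi,\qquad\psi\simeq(\tau/\varrho^2)^\eps\varrho^{a-n},\qquad|\nabla\psi|\le C\psi/\varrho .
\end{equation}

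\emph{Centres on the boundary.} Let $x_0\in M$. For $\eta\in(0,1)$ define
\[
\Psi=\big(1+\eta e^{-\ell/\sqrt\tau}\big)\psi\quad\text{in }\overline\Omega,\qquad\phi=(1+\eta)\Phi^M(q,\tau)\quad\text{on }M .
\]
In case (II), $\Psi=\phi$ on $M$. For $\tau\le1$, the product rule, \eqref{psi} and Lemma \ref{Lem:geometry} give
\[
\Psi_\tau-d_i\Delta\Psi\ge\frac{\eps-C\eta}\tau\psi,\qquad
\pa_\nu\Psi\ge\Big(\frac\eta{\sqrt\tau}-C\Big)\psi,\qquad
\phi_\tau-\delta_j\Delta_M\phi\ge\Big(\frac\eps\tau-C\Big)\phi .
\]
We fix $\eta$ with $C\eta\le\eps/2$. The function $E(t)=\intO|u|\Psi+\intM|v|\phi$ satisfies
\begin{align*}
E'={}&-\sum_i\intO u_i(\Psi_\tau-d_i\Delta\Psi)-\sum_i\intM d_iu_i\pa_\nu\Psi-\sum_j\intM v_j(\phi_\tau-\delta_j\Delta_M\phi)\\
&+\intO\Psi\sum_iF_i+\intM\Big(\Psi\sum_iG_i+\phi\sum_jH_j\Big).
\end{align*}
By (A3) in case (I), and by (A3$'$) in case (II), the last integrand is at most $C(|u|+|v|+1)(\Psi+\phi)$. Hence
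\begin{align*}
E'\le{}&\intO|u|\Big(C-\frac c\tau\Big)\Psi+\intM|u|\Big(C(\Psi+\phi)-\frac{c\Psi}{\sqrt\tau}\Big)+\intM|v|\Big(C(\Psi+\phi)-\frac{c\phi}\tau\Big)\\
&+C\intO\Psi+C\intM(\Psi+\phi).
\end{align*}
On $M$ we have $\Psi/\phi\simeq\varrho^{a-b-1}$, where $-2<a-b-1<1$ and $\sqrt\tau\le\varrho\le C$. Therefore $\phi/\Psi=o(\tau^{-1/2})$ and $\Psi/\phi=o(\tau^{-1})$ as $\tau\to0$, uniformly in $x$ and $x_0$. So there is $\tau_0\in(0,1]$ such that the first three integrals are non-positive for $\tau\le\tau_0$. Since $a,b>0$,
\begin{equation}\label{int}
\intO\Psi+\intM\phi\le C,\qquad\intM\Psi\le\frac C{\sqrt\tau}\intM\varrho^{a-n+1}\le\frac C{\sqrt\tau}.
\end{equation}
Thus $E'\le C/\sqrt\tau$ for $\tau\le\tau_0$.

If $\rho^2\ge\tau_0$, the claim follows from the mass bound. Otherwise we integrate from $t_1=(t_0+\rho^2-\tau_0)_+$ to $t_0$. If $t_1>0$, then $\tau=\tau_0$ at time $t_1$, and $E(t_1)\le C\Mass_0$. If $t_1=0$, then $E(t_1)\le C$ by \eqref{int} and the boundedness of the initial data. Hence $E(t_0)\le C$. At time $t_0$ we have $\Psi\ge c\rho^{a-n}$ and $\phi\ge c\rho^{b-n+1}$ on $B_\rho(x_0)$, and both estimates follow.

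\emph{Interior centres.} Let $D=\dist(x_0,M)>0$. If $\rho\ge D/2$, then $B_\rho(x_0)$ lies in a ball of radius $3\rho$ centred on $M$, and we are done. In particular, $\int_{B_D(x_0)}|u(t)|\le CD^{n-a}$ for all $t\in[0,T]$.

Let $\rho<D/2$. Take a cut-off function $\chi\in C_c^\infty(B_D(x_0))$ which equals $1$ on $B_{D/2}(x_0)$ and satisfies $|\nabla^l\chi|\le CD^{-l}$ for $l=1,2$. By \eqref{psi},
\[
\frac d{dt}\intO|u|\psi\chi\le C\intO(|u|+1)\psi\chi+CD^{a-n-2}\int_{B_D(x_0)}|u|\le C\intO|u|\psi\chi+CD^{-2}.
\]
Let $t_1=(t_0+\rho^2-D^2)_+$. At time $t_1$ we have $\intO|u|\psi\chi\le C$, because either $t_1=0$, or $\tau=D^2$ and $\psi\le CD^{a-n}$. Since $t_0-t_1\le D^2\le C$, Gronwall's lemma gives the same bound at time $t_0$. This completes the proof.
\end{proof}

\subsection{$L^p$-energy method}
Let
\[
N=1+\sup_{0\le t\le T}\Big(\sum_i\|u_i(t)\|_{L^\infty(\Omega)}+\sum_j\|v_j(t)\|_{L^\infty(M)}\Big).
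\]

\begin{lemma}\label{Lem:u}
There is $\eta>0$ such that, for every integer $p\ge2$ and every $i$,
\[
\sup_{0\le t\le T}\|u_i(t)\|_{L^p(\Omega)}\le C_pN^{1-\eta}.
\]
\end{lemma}

\begin{proof}
We recall the energy function of \cite{MT23}. For $\theta\in[1,\infty)^{m_1}$ and multi-indices $\beta$, let
\[
\mathcal H(u)=\sum_{|\beta|=p}\binom p\beta\theta^{\beta^2}u^\beta\simeq|u|^p,\qquad\text{where }\theta^{\beta^2}=\prod_i\theta_i^{\beta_i^2}.
\]
With $w_i=w_i(\beta)=\theta_i^{2\beta_i+1}$, differentiation gives
\begin{align*}
\pa_i\mathcal H&=p\sum_{|\beta|=p-1}\binom{p-1}\beta\theta^{\beta^2}u^\beta w_i,\\
\sum_{i,j}d_i\,\pa_{ij}\mathcal H\,\xi_i\cdot\xi_j&=p(p-1)\sum_{|\beta|=p-2}\binom{p-2}\beta\theta^{\beta^2}u^\beta\sum_{i,j}S_{ij}(w_i\xi_i)\cdot(w_j\xi_j),
\end{align*}
where $S_{ii}=d_i\theta_i^2$ and $S_{ij}=(d_i+d_j)/2$ for $i\ne j$. Choose $\theta_{m_1},\dots,\theta_1$, in this order, so large that $S$ is positive definite and $\theta_i\ge\sum_{k=i+1}^{m_1}a_{ki}\theta_k^{2p-1}/a_{kk}$. For $|\beta|=p-1$, downward induction shows that the solution of the triangular system $\sum_{k=i}^{m_1}a_{ki}c_k=w_i$ satisfies $0\le c_i\le w_i/a_{ii}$. So $w$ is a non-negative combination of the first $m_1$ rows of $A$. By (A4),
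\[
\nabla\mathcal H\cdot F\le C|u|^{p-1}N^{\rO},\qquad\nabla\mathcal H\cdot G\le C|u|^{p-1}N^{\rM}.
\]
Therefore $Y(t)=\intO\mathcal H(u)$ satisfies
\[
Y'+c\intO\big|\nabla|u|^{p/2}\big|^2\le CN^{\rO}\intO|u|^{p-1}+CN^{\rM}\intM|u|^{p-1}.
\]
We multiply by $\rho^2$, where $0<\rho\le1$, and apply Lemma \ref{Lem:Poincare}(i) with $\Lambda=C\rho^{-a}$, as Lemma \ref{Lem:Morrey} allows. This gives
\[
\rho^2Y'+c\Big(\intO|u|^p+\rho\intM|u|^p\Big)\le C\rho^{-ap}+C\intO(\rho^2N^{\rO})|u|^{p-1}+C\rho\intM(\rho N^{\rM})|u|^{p-1}.
\]
By Young's inequality, $\rho^2Y'+cY\le C(\rho^{-a}+\rho^2N^{\rO}+\rho N^{\rM})^p$. Since $Y(0)\le C$, we conclude that
\[
\sup_{0\le t\le T}Y(t)^{1/p}\le C_p\big(\rho^{-a}+\rho^2N^{\rO}+\rho N^{\rM}\big).
\]
Take $\rho=N^{-(1-\eta)/a}$. By \eqref{ab2}, all three terms are at most $N^{1-\eta}$ if $\eta$ is small, and this choice of $\eta$ does not involve $p$.
\end{proof}

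\subsection{Duality method}

\begin{lemma}\label{Lem:v}
There is $\eta>0$ such that, for every $p\ge2$ and every $k\in\{1,\dots,m_2\}$,
\[
X_k:=\sup_{0<t\le T}\|v_k\|_{L^p(M\times((t-1)_+,t))}\le C_pN^{1-\eta}.
\]
\end{lemma}

\begin{proof}
Write row $m_1+k$ of $A$ as $(e_1,\dots,e_{m_1},c_1,\dots,c_k,0,\dots,0)$, where $c_k>0$. By (A4),
\begin{equation}\label{row}
\sum_ie_iF_i\le CN^{\rO},\qquad\sum_ie_iG_i+\sum_{j\le k}c_jH_j\le CN^{\mM}.
\end{equation}

\emph{The dual problem.} Let $0<t_2\le T$, $t_1=(t_2-2)_+$, $I=(t_1,t_2)$ and $p'=p/(p-1)$. Let $0\le\theta\in C^1_c(M\times((t_2-1)_+,t_2))$ satisfy $\|\theta\|_{L^{p'}}\le1$. For $0<\rho\le1$, let $\psi\ge0$ solve
\[
-\pa_t\psi-\delta_k\Delta_M\psi+\rho^{-2}\psi=\theta\quad\text{on }M\times I,\qquad\psi(t_2)=0.
\]
Duhamel's formula gives $\|\psi\|_{L^{p'}}\le\rho^2$. We may thus apply \eqref{MR} with right-hand side $\theta-\rho^{-2}\psi$. After interpolation,
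\begin{equation}\label{dual}
\rho^{-2}\|\psi\|+\rho^{-1}\|\nabla_M\psi\|+\|\nabla_M^2\psi\|+\|\pa_t\psi\|\le C
\end{equation}
in $L^{p'}(M\times I)$, and hence also in $L^1(M\times I)$. Moreover,
\[
\intM\psi(t_1)=\int_Ie^{-(t-t_1)/\rho^2}\intM\theta\le C .
\]
If $t_1>0$, then $t-t_1\ge1$ on the support of $\theta$, and this bound improves to $Ce^{-1/\rho^2}\le C\rho^2$. In either case,
\begin{equation}\label{start}
\intM|v(t_1)|\psi(t_1)\le C(1+\rho^2N).
\end{equation}

\emph{Extension to a boundary layer.} Let $\mathsf p$ be the projection onto $M$ along the flow of a smooth vector field transversal to $M$. For some $h_0\in(0,1]$, the map $(\mathsf p,\ell)$ is a $C^2$ diffeomorphism from $\{\ell\le h_0\}$ onto $M\times[0,h_0]$. Let $0\le\chi\in C_c^\infty([0,1))$ equal $1$ near $0$. For $0<h\le h_0$ put
\[
\Psi(x,t)=\chi(\ell(x)/h)\,\psi(\mathsf p(x),t).
\]
Then $\Psi=\psi$ and $|\pa_\nu\Psi|\le C|\nabla_M\psi|$ on $M$. By \eqref{dual}, and since $2\rho\le h+\rho^2/h$,
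\begin{equation}\label{layer}
\int_I\intO\Psi\le Ch\rho^2,\qquad
\intO\Psi(t_1)+\int_I\intO\big(|\pa_t\Psi|+|\Delta\Psi|\big)+\int_I\intM|\pa_\nu\Psi|\le C\Big(h+\frac{\rho^2}h\Big).
\end{equation}

\emph{The estimate.} Test the equation of $u_i$ with $e_i\Psi$ and that of $v_j$ with $c_j\psi$, and add. This gives
\begin{align*}
\sum_{j\le k}c_j\int_I\intM v_j(-\pa_t\psi-\delta_j\Delta_M\psi)
={}&\sum_{j\le k}c_j\intM v_j(t_1)\psi(t_1)+\sum_ie_i\intO u_i(t_1)\Psi(t_1)\\
&+\sum_ie_i\int_I\Big(\intO u_i(\pa_t\Psi+d_i\Delta\Psi)-\intM d_iu_i\pa_\nu\Psi\Big)\\
&+\int_I\intO\Psi\sum_ie_iF_i+\int_I\intM\psi\Big(\sum_ie_iG_i+\sum_{j\le k}c_jH_j\Big).
\end{align*}
On the left, the term $j=k$ equals $c_k\int_I\intM v_k(\theta-\rho^{-2}\psi)$, and each term with $j<k$ is at most $CX_j$ in absolute value. For $0<\rho_1\le1$, Lemma \ref{Lem:Poincare}(ii), Lemma \ref{Lem:Morrey} and \eqref{dual} yield
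\[
\rho^{-2}\int_I\intM v_k\psi\le C\Big(N\frac{\rho_1}\rho+\rho_1^{-b}\Big).
\]
We estimate the right-hand side by \eqref{row}--\eqref{layer} and take the supremum over $\theta$ and $t_2$. Since $v_k\ge0$,
\[
X_k\le C\sum_{j<k}X_j+C\Big(\rho_1^{-b}+N\frac{\rho_1}\rho+N\frac{\rho^2}h+Nh+\rho^2N^{\mM}+h\rho^2N^{\rO}\Big).
\]
Choose $\rho_1=N^{-(1-\eta)/b}$, $\rho=N^\eta\rho_1$ and $h=h_0N^\eta\rho^2$, which is admissible for small $\eta$. The first three terms in the bracket are then constant multiples of $N^{1-\eta}$. The last three are multiples of powers of $N$, whose exponents tend to
\[
1-\frac2b,\qquad\mM-\frac2b,\qquad\rO-\frac4b
\]
as $\eta\to0$. These numbers are less than $1$ by \eqref{ab2}. So $X_k\le C\sum_{j<k}X_j+CN^{1-\eta}$ for a small $\eta$ which does not depend on $p$. Induction on $k$ finishes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{Thm:global}: Global existence}

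\begin{proposition}\label{Prop}
We have $N\le C$, where $C$ depends on $\Mass_0$ and the data but not on $T$.
\end{proposition}

\begin{proof}
By (A5), $F_i,G_i,H_j\le C_0N^r$. Put $s=N^{-2r}$ and let $(t-s)_+\le t'<t\le T$. On $\overline\Omega\times[t',t]$ consider
\[
z(x,t'')=C_1N^r\Big(\sqrt s\,e^{-\ell(x)/\sqrt s}+C_2\frac{t''-t'}{\sqrt s}\Big).
\]
For suitable constants $C_1$ and $C_2$ we have $d_i\pa_\nu z\ge C_0N^r$, $\pa_{t''}z-d_i\Delta z\ge C_0N^r$ and $0\le z\le C$. The comparison principle, in $\Omega$ and on $M$, gives
\[
u_i(t)\le e^{(t-t')d_i\Delta}u_i(t')+C,\qquad v_j(t)\le e^{(t-t')\delta_j\Delta_M}v_j(t')+C.
\]
If $t\le s$, we take $t'=0$ and obtain a bound by a constant. If $t>s$, we choose $t'\in(t-s,t-s/2)$ with $\|v_j(t')\|_{L^p(M)}\le(2/s)^{1/p}X_j$, and use \eqref{smoothing}. With $\eta\in(0,1)$ as in Lemmas \ref{Lem:u} and \ref{Lem:v}, we arrive at
\[
N\le C+C_ps^{-\frac{n+1}{2p}}N^{1-\eta}=C+C_pN^{1-\eta+\frac{r(n+1)}p}.
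\]
It remains to fix an integer $p>r(n+1)/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:global}: Global existence]
Suppose that $T_{\max}<\infty$. By Lemma \ref{Lem:mass}, a single $\Mass_0$ serves for all $T<T_{\max}$. By Proposition \ref{Prop} the solution is bounded on $[0,T_{\max})$, which contradicts Theorem \ref{Thm:local}.
\end{proof}

\section{Uniform-in-time bounds}\label{Sec:uniform}

\begin{proof}[Proof of Theorem \ref{Thm:global}: Uniform-in-time bounds]
If $\Mass$ is bounded on $[0,\infty)$, then Proposition \ref{Prop} applies to every $T>0$ with the same constant, which is the desired bound. If $L\le0$, integrating the equations and using (A3$'$) gives $\Mass'\le L\Mass+K(|\Omega|+|M|)$. Hence $\Mass$ is bounded when $L<0$ or $L=K=0$.
\end{proof}

\section{Blow-up above the critical exponents}\label{Sec:blowup}

\subsection{Self-similar concentration}
The following lemma is the counterpart of Lemma \ref{Lem:test}. With $\tau=1-t$, it provides two species which dissipate mass and yet concentrate at the rate $\varrho^{-a}$.

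\begin{lemma}\label{Lem:profile}
Let $0<d_-<d_+$ and $0<a<\lambda_m(d_-/d_+)$. There are positive functions $P_\pm\in C^\infty([0,\infty)^2\setminus\{0\})$ of $(q,\tau)$, homogeneous of degree $-a/2$, such that
\[
\sum_\pm(\pa_\tau+d_\pm\D_m)P_\pm\ge\varrho^{-a-2}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=d_-/d_+$, $k=(m-a)/2>k_*$ and $k'\in(k_*,k)$. Near $s=0$ the function $y_{k'}$ lies below $\hat y_k$. It is unbounded, so it either tends to $+\infty$ at a finite $s$ or satisfies $(\beta)$ of Lemma \ref{Lem:dichotomy}. In the latter case $y_{k'}-\hat y_k\to k-k'>0$. In both cases it meets $\hat y_k$.

Let $y$ equal $y_{k'}$ up to the first meeting point and $\hat y_k$ afterwards. From $R_k-R_{k'}\ge(k-k')s$ and \eqref{hat} we get
\[
R_k(s,y)-sy'\ge c\min\{s,1\}\quad\text{a.e.}
\]
The function $y$ is locally Lipschitz, and smooth except at one or two points of $(0,\infty)$. The inequality is linear in $y'$ and continuous in $(s,y)$. It therefore survives, with a smaller $c$, when we mollify $y$ near these points. So we may assume that $y$ is smooth.

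Let $\omega_0:\R\to[\sigma,1]$ be smooth, with $\omega_0=1$ on $(-\infty,0]$ and $\omega_0=\sigma$ on $[\eta,\infty)$. Put $\omega(s)=\omega_0(k-y(s))$. Replacing the maximum in $R_k$ by $(k-y)/\omega$ causes an error of at most $s\eta/\sigma$, and only on the bounded set $\{y<k\}$. For small $\eta>0$ we thus have
\[
\mathcal R(s):=y\Big(y+1-\frac m2\Big)+\frac{s(k-y)}\omega-sy'\ge c\min\{s,1\}.
\]
Define
\[
w(s)=\exp\int_0^s\Big(\frac1{\omega(\xi)}-\frac{y(\xi)}\xi\Big)d\xi,\qquad W=\frac w\omega,\qquad P(q,\tau)=\tau^{-a/2}W(s),\qquad s=\frac q{4d_+\tau}.
\]
For large $s$ we have $\omega=1$ and $w=Cs^{-a/2}e^{m^2/s}$. Hence $P$ and $\omega(s)$ extend smoothly to $\tau=0$, $q>0$. Using $w'-W=-yw/s$ and $k=\frac m2-\frac a2$, we compute
\begin{align*}
\pa_\tau P+d_+\D_m(\omega P)&=\tau^{-a/2-1}\Big[s(w'-W)'+\frac m2(w'-W)+kW\Big]\\
&=\tau^{-a/2-1}\frac{w\mathcal R}s\ge c\,\tau^{-a/2-1}(1+s)^{-a/2-1}\ge c\varrho^{-a-2}.
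\end{align*}
The non-negative functions $P_-=\frac{1-\omega}{1-\sigma}P$ and $P_+=\frac{\omega-\sigma}{1-\sigma}P$ satisfy $P_-+P_+=P$ and $d_-P_-+d_+P_+=d_+\omega P$. To finish, add a small multiple of $\varrho^{-a}$ to each of them and multiply both by a large constant.
\end{proof}

\subsection{From singular functions to autonomous systems}
From now on $M$ is of class $C^\infty$, $x_0\in\overline\Omega$, $z_0=(x_0,1)$, $q=|x-x_0|^2$ and $\tau=1-t$. The \emph{residuals} of functions $U_i$ and $V_j$ are
\[
\ff_i=\pa_tU_i-d_i\Delta U_i,\qquad\fg_i=d_i\pa_\nu U_i,\qquad\fh_j=\pa_tV_j-\delta_j\Delta_MV_j .
\]

\begin{lemma}\label{Lem:realise}
Let $U_1,\dots,U_k$ on $\overline\Omega\times[0,1]$ and $V_1,\dots,V_l$ on $M\times[0,1]$ be smooth and positive away from $z_0$. Here $k+l\ge1$, and $x_0\in M$ if $l\ge1$. Assume that each of these functions is comparable to a negative power of $\varrho$, and that the residuals are bounded in absolute value by a power of $1/\varrho$.

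Suppose that the inequalities of {\rm(A4)}, and those of {\rm(A3)} (respectively {\rm(A3$'$)}) with $L=K=0$, hold near $z_0$ with $(U,V,\ff,\fg,\fh)$ in place of $(u,v,F,G,H)$. Then, after adding bounded components with any prescribed diffusion coefficients, $(U,V)$ solves on $[0,1)$ a system \eqref{System} which satisfies {\rm(A1), (A2), (A5)}, {\rm(A4)} with the same exponents, and {\rm(A3)} (respectively {\rm(A3$'$)}) with $L=K=0$.
\end{lemma}

\begin{proof}
Away from $z_0$ the residuals are bounded. So the inequalities of (A4) hold everywhere with a larger $K_1$, and the sums in the mass condition are bounded from above. We append the volume components
\[
C_0+x_1,\ \dots,\ C_0+x_n,\qquad1+t,\qquad C_0+\Lambda\ell(x)-\Lambda't,
\]
and the surface component $C_0-\Lambda t$. Their residuals are bounded, and we enlarge $A$ by unit rows and columns. Choosing first $\Lambda$, then $\Lambda'$, then $C_0$ large, we make the sums in the mass condition non-positive everywhere and all components positive. We keep the notation $(U,V)$ for the enlarged family. There is now an affine map $\xi$ with $\xi(U(x,t))=(x,t)$.

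Let $Z=\overline\Omega\times[0,1]$. The nearest point projection $\Pi$ onto $Z$ is Lipschitz on a closed $\eps$-neighbourhood of $Z$. With $\chi(y)=(1-2|y-1|)_+$ and $z=\Pi\xi(u)$, define
\[
F_i(u)=\ff_i(z)\,\Big(1-\frac{\dist(\xi(u),Z)}\eps\Big)_+\prod_{i'}\chi\Big(\frac{u_{i'}}{U_{i'}(z)}\Big).
\]
This is understood as $0$ if $\dist(\xi(u),Z)\ge\eps$, or if some $U_{i'}$ is singular at $z$. Define $G_i$ and $H_j$ in the same way from $\fg_i$ and $\fh_j$, with $Z=M\times[0,1]$ and the additional factor $\prod_{j'}\chi(v_{j'}/V_{j'}(z))$.

If the residuals in one of these formulas are singular at $z_0$, then one of the denominators in it tends to infinity there. For $(u,v)$ in a bounded set, the product then vanishes whenever $z$ is near $z_0$. This proves (A1). The nonlinearities vanish when one of their arguments does, which gives (A2).

All $F_i$ carry the same cut-off factor, with values in $[0,1]$, and so do all $G_i$ and $H_j$. Where the first factor is positive we have $u_i\simeq U_i(z)$, and where the second is positive we also have $v_j\simeq V_j(z)$. Hence the mass condition, (A4) and (A5) pass from the residuals to $(F,G,H)$. Finally, both factors equal $1$ along $(U,V)$, so $(U,V)$ solves \eqref{System}.
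\end{proof}

The solution in Lemma \ref{Lem:realise} has smooth, positive, compatible initial data, and it blows up at $t=1$.

\subsection{The proof of Theorem \ref{Thm:blowup}}
For $x_0\in M$ and $a>0$ we use two more functions,
\[
Y=\ell\varrho^{-a-1},\qquad W=(\varrho+\Lambda\ell)^{-a}.
\]
Near $z_0$ we have $0\le\ell\le\varrho$ and $|\nabla\ell|=1$. Hence, for $d\in[d_-,d_+]$,
\begin{equation}\label{Y}
0\le Y\le\varrho^{-a},\qquad|(\pa_t-d\Delta)Y|\le C\varrho^{-a-2},\qquad\pa_\nu Y=-\varrho^{-a-1}\ \text{ on }M.
\end{equation}
With $\zeta=\varrho+\Lambda\ell$ and $\Lambda>1$, we have near $z_0$
\begin{align*}
(\pa_t-d\Delta)W&=a\zeta^{-a-2}\big[\zeta(d\Delta\zeta-\pa_t\zeta)-d(a+1)|\nabla\zeta|^2\big]\\
&\le a\zeta^{-a-2}\big[C(1+\Lambda)(1+\Lambda\varrho)-d(\Lambda-1)^2\big].
\end{align*}
We fix $\Lambda$ large. Then, for small $\varrho$,
\begin{equation}\label{W}
W\simeq\varrho^{-a},\qquad(\pa_t-d\Delta)W\le-c\varrho^{-a-2}.
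\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:blowup}]
We verify the hypotheses of Lemma \ref{Lem:realise}. All inequalities below are meant near $z_0$. In each case $U_i\simeq\varrho^{-a}$ and $V_j\simeq\varrho^{-b}$, and by homogeneity
\begin{equation}\label{size}
|\ff_i|\le C\varrho^{-a-2}\le C|U|^{1+2/a},\qquad|\fg_i|\le C\varrho^{-a-1}\le C|U|^{1+1/a},\qquad|\fh_j|\le C\varrho^{-b-2}.
\end{equation}
A component built from $P_\pm$ has diffusion coefficient $d_\pm$ in the volume and $\delta_\pm$ on the surface. All other components have coefficient $d_+$ or $\delta_+$. Except in case (a), $x_0\in M$.

\smallskip
(a) Take $x_0\in\Omega$ and $0<a<\lambda_\Omega$ with $1+2/a\le\rO$. Let $(U_1,U_2)=(P_-,P_+)$ be given by Lemma \ref{Lem:profile} with $m=n$. Then $\ff_1+\ff_2\le0$, and (A4) holds with the identity matrix by \eqref{size}. There is nothing to check on $M$.

\smallskip
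(b) Take $0<a<\lambda_\Omega$ with $1+1/a\le\rM$, and $P_\pm$ as in (a). Put
\[
U_1=W,\qquad U_2=\Lambda_1(P_-+\eta Y),\qquad U_3=\Lambda_1(P_++\eta Y).
\]
For small $\eta>0$, \eqref{Y} gives $\ff_2+\ff_3\le0$. Also $\ff_1\le-c\varrho^{-a-2}$ by \eqref{W}. By Lemma \ref{Lem:geometry}, $\pa_\nu P_\pm=O(\varrho^{-a})$, so $\fg_2,\fg_3\le-c\Lambda_1\eta\varrho^{-a-1}$. Hence $\fg_1+\fg_2+\fg_3\le0$ for large $\Lambda_1$, and the inequalities of (A3) hold. For large $B$,
\[
\ff_1\le0,\qquad B\ff_1+\ff_2\le0,\qquad B\ff_1+\ff_3\le0 .
\]
The same combinations of the $\fg_i$ are at most $C|U|^{\rM}$ by \eqref{size}. This is (A4) with $\rO=1$.

\smallskip
(c) Take $0<b<\lambda_M$ with $1+2/b\le\mM$. Let $P_\pm$ be given by Lemma \ref{Lem:profile} with $m=n-1$, exponent $b$ and coefficients $\delta_\pm$, and put $(V_1,V_2)=\Lambda_2(P_-,P_+)$ on $M$, with any $\Lambda_2>0$. By Lemma \ref{Lem:geometry},
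\begin{equation}\label{surface}
\fh_1+\fh_2\le\Lambda_2\big(-\varrho^{-b-2}+C\varrho^{-b}\big)\le-\tfrac12\Lambda_2\varrho^{-b-2}.
\end{equation}
Since $|\fh_j|\le C|V|^{1+2/b}$, (A4) holds with the identity matrix.

\smallskip
(d) Take $0<b<\lambda_M$ and $a=b+1$ with $1+2/a\le\rO$. Let $V_1,V_2$ be defined as in (c), and put $U_1=\varrho^{-a}+Y$ and $U_2=\Lambda_1W$. By \eqref{W}, $\ff_1+\ff_2\le0$ for large $\Lambda_1$. Since $a+1=b+2$, \eqref{size} and \eqref{surface} then give $\fg_1+\fg_2+\fh_1+\fh_2\le0$ for large $\Lambda_2$. So the inequalities of (A3$'$) hold. By \eqref{Y} and Lemma \ref{Lem:geometry}, $\fg_1\le-c\varrho^{-a-1}$. Hence, for large $B$,
\[
\fg_1\le0,\qquad B\fg_1+\fg_2\le0,\qquad B\fg_1+\fh_j\le0\quad(j=1,2).
\]
The corresponding combinations of the $\ff_i$ are at most $C|U|^{\rO}$ by \eqref{size}. This is (A4) with $\rM=\mM=1$.

\smallskip
(e) Take $0<b<\lambda_M$ and $a=b+1$ with $1+1/a\le\rM=\mM$. Let $V_1,V_2$ be defined as in (c), and put $U_1=W$. Then $\ff_1\le0$, and $\fg_1+\fh_1+\fh_2\le0$ for large $\Lambda_2$. Moreover $|\fg_1|+|\fh_1|+|\fh_2|\le C\varrho^{-a-1}\le CU_1^{1+1/a}$, so (A4) holds with the identity matrix.

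\smallskip
In each case Lemma \ref{Lem:realise} yields the required system.
\end{proof}

\end{document}
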